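# A short proof that a labelled tree has $O(n^{3/2})$ distinct palindromes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Kociumaka, Rytter and Waleń proved that the paths of an edge-labelled tree with $n$ edges spell $O(n^{3/2})$ distinct palindromes, which is best possible. We give a self-contained one-page proof, with the explicit bound $10(n+1)^{3/2}$. It replaces their structural decomposition of the tree by a count of sets that pairwise share at most one element.

## 1. Introduction

Let $T$ be a finite undirected tree whose edges are labelled by letters of an arbitrary alphabet. Adjacent edges may carry the same letter. The *label* of a simple path is the word read along it. We write $|w|$ for the length of a word $w$ and $w^R$ for its reverse, and we call $w$ a *palindrome* if $w=w^R$. Let $P(T)$ be the number of distinct palindromes, including the empty word, that are labels of simple paths in $T$.

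**Theorem.** *Every edge-labelled tree $T$ with $N$ vertices satisfies $P(T)\le 10N^{3/2}$.*

**Previous results.** A path with $n$ edges has at most $n+1$ distinct palindromes, by a result of Droubay, Justin and Pirillo [3]. Brlek, Lafrenière and Provençal [1] constructed trees with $n$ edges and $\Omega(n^{3/2})$ distinct palindromes. They conjectured a matching upper bound and proved it for a restricted class of trees. Gawrychowski, Kociumaka, Rytter and Waleń [4] proved the conjecture, and theirs is the only earlier proof I know of. Glen, Simpson and Smyth [5] gave bounds for starlike trees.

The proof in [4], as presented in its arXiv version, first reduces to paths through a centroid. It then has five steps:

1. Determinize the rooted tree and duplicate it to form a "double tree".
2. Use the Fine–Wilf periodicity lemma to show that, with $O(n^{3/2})$ exceptions, every palindrome has a long central part with a short period that extends in both directions.
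3. Cover those palindromes by overlapping "spine trees" built around maximal periodic paths.
4. Show that the spine trees have linear total size.
5. Count the palindromes of each spine tree by grouping its vertices according to an auxiliary labelling.

**What is new.** The order of growth in the Theorem is due to [4]. The contribution here is a simpler proof, which also gives an explicit constant. We keep the centroid reduction and replace all five steps by Lemmas 1 and 2 below. The new idea is to compare two words *neither of which is a prefix of the other*. Such words have at most one "partner" in common, so only a few of them can have many partners. The proof builds no auxiliary tree, does not use the periodicity lemma, and never estimates the length of a period. It relies on no cited result. The algorithms of [4] are not considered here.

## 2. The proof

Call a word $v$ a **partner** of a word $u$ if $|v|\le |u|$ and $uv^R$ is a palindrome.

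**Lemma 1.** *If two words have two distinct partners in common, then one of the words is a prefix of the other.*

*Proof.* If $v$ is a partner of $u$, then $uv^R=(uv^R)^R=vu^R$. As $|v|\le|u|$, this gives $u=vc$ for some word $c$. Since $uv^R=vcv^R$ is a palindrome, so is $c$.

Now let $v$ and $v'$ be distinct partners of $u$. Both are prefixes of $u$, so we may assume that $v'=vy$ with $y$ nonempty. Write $u=vc=v'd$, where $c$ and $d$ are palindromes. Then $c=yd$, and reversing this gives $c=dy^R$. Hence
$$yc=ydy^R=cy^R,$$
and so $y^jc=c\,(y^R)^j$ for every $j$. Taking $j\ge|c|$ shows that $c$ is a prefix of $y^j$. Thus $u$ is a prefix of the infinite word $vyyy\cdots$.

This infinite word depends only on $v$ and $v'$. So any two words with partners $v$ and $v'$ are prefixes of the same infinite word. ∎

**Lemma 2.** *Let $r$ be a vertex of an edge-labelled tree with $N$ vertices. At most $(2N)^{3/2}$ distinct palindromes are labels of simple paths containing $r$.*

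*Proof.* Let $W$ be the set of labels of the simple paths that end at $r$, including the empty word. Then $|W|\le N$. For $u\in W$, let $S(u)$ be the set of partners of $u$ that lie in $W$. Split a palindromic path at $r$, and read it starting with the longer part. This shows that every palindrome to be counted has the form
$$uv^R\qquad\text{with } u\in W,\quad v\in S(u),\quad |u|+|v|<N.$$

Put $k=\lfloor\sqrt{2N}\rfloor$. Call $u\in W$ *light* if $|S(u)|\le k$, and *heavy* otherwise. Light words $u$ account for at most $kN$ palindromes.

Call a heavy word *maximal* if it is not a prefix of another heavy word. We claim that there are at most $k$ maximal words. Suppose that $z_0,\dots,z_k$ are distinct maximal words. Each set $S(z_i)$ has at least $k+1$ elements, and by Lemma 1 any two of these sets share at most one element. So $S(z_i)$ has at least $k+1-i$ elements that lie in none of the $i$ earlier sets. Therefore
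$$N\ \ge\ |W|\ \ge\ (k+1)+k+\dots+1\ >\ \frac{(k+1)^2}{2}\ >\ N,$$
a contradiction.

Now consider a palindrome $uv^R$ as above, of length $\ell$, with $u$ heavy. Then $u$ is a prefix of some maximal word $z$. Since $|u|\ge\lceil \ell/2\rceil$, the first $\lceil \ell/2\rceil$ letters of the palindrome are those of $z$. Hence the palindrome is determined by $z$ and $\ell$. There are at most $k$ choices for $z$ and $N$ choices for $\ell$, so heavy words also account for at most $kN$ palindromes.

The total is at most $2kN\le(2N)^{3/2}$. ∎

*Proof of the Theorem.* We use induction on $N$. If $N=1$, then $P(T)=1$.

For $N>1$, choose a vertex $r$ that minimizes the sum of the distances to all vertices. Let the components of $T-r$ have $N_1,\dots,N_s$ vertices. Each $N_i$ is at most $N/2$, since otherwise moving $r$ one step into that component would decrease the sum.

A simple path either contains $r$ or lies within one component. By Lemma 2 and the induction hypothesis,
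$$P(T)\ \le\ (2N)^{3/2}+10\sum_i N_i^{3/2}\ \le\ (2N)^{3/2}+10N\sqrt{N/2}\ =\ 7\sqrt2\,N^{3/2}\ <\ 10N^{3/2}.\qquad ∎$$

## 3. Remarks

**Tightness.** For completeness we recall why the exponent $3/2$ cannot be lowered. The example is the comb of [1], with the teeth placed as in the combs used for squares in [2] rather than on a Sidon set.

Take a path on the vertices $0,1,\dots,m^2$ with every edge labelled $a$. At each of the $2m$ vertices $0,1,\dots,m-1$ and $m,2m,\dots,m^2$, attach a path of $m$ edges labelled $b$. This tree has $3m^2$ edges. Every $j\in\{1,\dots,m^2\}$ equals $qm-t$ for some $1\le q\le m$ and $0\le t<m$, so two of the teeth are attached at distance $j$ from each other. The tree therefore contains the $m^3$ palindromes $b^ia^jb^i$ with $1\le i\le m$ and $1\le j\le m^2$.

Adding leaves destroys no palindrome. Together with the Theorem, this shows that the maximum of $P(T)$ over trees with $n$ edges is $\Theta(n^{3/2})$, for every alphabet with at least two letters.

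**Sources of the ingredients.** The centroid goes back to Jordan [6], and the final induction is the one used in [2] and [4]. The computation in Lemma 1 is the standard fact that a proper palindromic suffix of a palindrome yields a period. That fact is also used in [4], and a related observation on three vertices joined pairwise by palindromes appears in [1]. Setting aside $O(\sqrt N)$ palindromes per endpoint, and identifying palindromes by their lengths, both have counterparts in [4]. The bound on large sets with pairwise intersections of size at most one is a standard count for bipartite graphs without 4-cycles; compare [7].
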